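\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CHyp}{\mathbb H_{\mathbb C}}
\newcommand{\Heis}{\mathcal H}
\newcommand{\HH}{\mathscr H}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dv}{div}

\title[Geller Equations with Real Parameters]{Geller Equations with Real
Parameters on Complex Hyperbolic Space:\\
Symmetry, Classification, and the Threshold for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

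\begin{document}

\begin{abstract}
For an integer \(n\geq1\) and real \(\ell>0\), \(\lambda\leq(\ell-1)^2\), we
study positive finite-energy solutions of
\[
 \bigl[-\Delta-(n+1)^2+(\ell-1)^2-\lambda\bigr]u=u^{1+2/(n+\ell)}
 \quad\text{on }\CHyp^{n+1}.
\]
These parameters cover every subcritical power and every spectral shift up
to and including the bottom of the spectrum. Throughout this range, solutions
of Morse index one are radial. For \(\ell\geq1/2\) and every \(\lambda\), the
ground state is unique up to isometry, is nondegenerate, and satisfies a
Bianchi--Egnell inequality. Uniqueness and nondegeneracy were known for integer
\(\ell\) and small \(\lambda\geq0\). The value \(1/2\) is the optimal
dimension-free threshold: for large \(n\) there are parameters with \(\ell\)
just below \(1/2\) that admit two noncongruent ground states. We also classify
all positive finite-energy solutions for \(\lambda=0\) and real \(\ell\geq1\),
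and for small \(|\lambda|\) when \(\ell>1\). The sharp Sobolev inequality for
the Geller operator is obtained for every real \(\ell\geq1\).
\end{abstract}

\maketitle

\section{Introduction}

On real hyperbolic space of dimension at least three, Mancini--Sandeep
\cite{MS} proved that the subcritical Poincar\'e--Sobolev equation has exactly
one positive finite-energy solution up to isometry. Their proof begins with
moving planes. Complex hyperbolic space has no totally geodesic real
hypersurfaces, so that method is unavailable there.

Li \cite{Li} recently obtained sharp results in the complex case by lifting
the equation to the Heisenberg group \(\Heis^{n+\ell}\). The lift exists only
for integer \(\ell\), which selects a discrete set of powers. Symmetry,
uniqueness, and nondegeneracy of ground states are then proved by
perturbation, for small coupling \(\lambda\).

We work directly on complex hyperbolic space and remove both restrictions.
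The real case suggests that the ground state should be unique for all
parameters. We show that this is false, and we determine the exact range of
\(\ell\) above which it holds in every dimension.

\subsection{Setup and notation}

Let \(n\geq1\) be an integer, let \(\ell>0\) and \(\lambda\leq(\ell-1)^2\) be
real, and put
\[
 m=n+1,\quad N=n+\ell,\quad q=2+\frac2N,\quad p=q-1,\quad
 \mu=(\ell-1)^2-\lambda,\quad \gamma=m+\sqrt\mu .
\]
Let \(M=\CHyp^m\) have holomorphic sectional curvature \(-4\), so that the
spectrum of \(-\Delta\) starts at \(m^2\). The equation is
\begin{equation}\label{eq:main}
 Pu=u^p,\qquad P=-\Delta-m^2+\mu .
\end{equation}
The pair \((q,\mu)\) ranges over all of \((2,\frac{2m}{m-1})\times[0,\infty)\).
We use the Poincar\'e--Sobolev inequality of Lu--Yang \cite{LY}:
\begin{equation}\label{eq:LY}
 \|u\|_s^2\leq C_s\int_M(|\nabla u|^2-m^2u^2)\dd V
 \qquad\Bigl(u\in C_c^\infty(M),\ 2<s\leq\frac{2m}{m-1}\Bigr).
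\end{equation}
Let \(\HH\) be the completion of \(C_c^\infty(M;\R)\) for the form
\(\bb(u)=\int uPu\dd V\). It equals \(H^1(M)\) when \(\mu>0\). Set
\[
 S=\inf_{0\neq u\in\HH}\frac{\bb(u)}{\|u\|_q^2}.
\]
A \emph{positive solution} is a nonzero nonnegative weak solution \(u\in\HH\)
of \eqref{eq:main}. It is a \emph{ground state} if it attains \(S\). Its
\emph{Morse index} is the index on \(\HH\) of
\[
 Q_u(\phi)=\bb(\phi)-p\int_Mu^{p-1}\phi^2\dd V .
\]

On the Siegel domain \(\Heis^n\times(0,\infty)\), with coordinates
\((z,t,\rho)\) and measure \(d\mu_\ell=\rho^{\ell-1}\dd z\dd t\dd\rho\), the
Geller operator and its energy are
\[
 \mathcal G_\ell=-\Delta_{\Heis^n}-4\rho(\partial_\rho^2+\partial_t^2)
 -4\ell\partial_\rho,\qquad
 E_\ell(v)=\int\bigl(|\nabla_Hv|^2+4\rho(v_\rho^2+v_t^2)\bigr)\dd\mu_\ell ,
\]
normalized as in \cite{Li}. The completion of \(C_c^\infty\) for \(E_\ell\) is
denoted by \(\dot S^1_\ell\). The conjugation formula
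\cite[Proposition~7.1]{Li} holds for real \(\ell\). For \(v=\rho^{-N/2}u\) it
gives
\begin{equation}\label{eq:cayley}
 E_\ell(v)-\lambda\int\rho^{-1}v^2\dd\mu_\ell=4\bb(u),\qquad
 \int|v|^q\dd\mu_\ell=4\|u\|_q^q .
\end{equation}
Thus \eqref{eq:main} is the equation
\(\mathcal G_\ell v-\lambda\rho^{-1}v=v^p\), and for \(\lambda=0\) the space
\(\HH\) corresponds to \(\dot S^1_\ell\).

\subsection{Main results}

The first result has no restriction on the parameters.

\begin{theorem}[Existence and radial symmetry]\label{thm:symmetry}
For all \(\ell>0\) and \(\mu\geq0\), ground states exist. Every positive
solution of Morse index one, and in particular every ground state, is radial
about some point of \(M\).
\end{theorem}

\begin{theorem}[Uniqueness, nondegeneracy, and stability]\label{thm:unique}
Assume that
\begin{equation}\label{eq:range}
 \ell\geq\frac12\qquad\text{or}\qquad \sqrt\mu\geq\frac{m}{2N+1}.
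\end{equation}
For each \(x\in M\) there is exactly one positive solution \(U_x\) that is
radial about \(x\), and these functions are precisely the ground states. The
kernel of \(Q_{U_x}\) in \(\HH\) has dimension \(2m\) and is spanned by the
derivatives of \(U_x\) in \(x\). Moreover, there is \(c=c(n,\ell,\lambda)>0\)
such that
\begin{equation}\label{eq:stability}
 \bb(u)-S\|u\|_q^2\geq c\inf_{A\in\R,\,x\in M}\bb(u-AU_x)
 \qquad(u\in\HH).
\end{equation}
\end{theorem}

Since \((1-\ell)(2N+1)-m=(1-2\ell)N\), condition \eqref{eq:range} holds for
every \(\ell>0\) when \(\lambda\leq0\). It cannot be dropped in general.

\begin{theorem}[Failure of uniqueness]\label{thm:nonunique}
Let \(0<\mu<1/4\). For every sufficiently large \(n\) there is \(\ell\) with
\[
 \tfrac12-(\log m)^{-1/2}<\ell<\tfrac12
\]
for which \eqref{eq:main} has two ground states that are not related by an
isometry.
\end{theorem}

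Here both \(\ell\) and \(m/(2N+1)\) tend to \(1/2\). Hence neither alternative
in \eqref{eq:range} can be relaxed by an amount independent of \(n\).

The next result makes no assumption on the Morse index.

\begin{theorem}[Classification]\label{thm:classification}
If \(\ell\geq1\) and \(\lambda=0\), every positive solution is a ground state.
If \(\ell>1\), there is \(\lambda_*=\lambda_*(n,\ell)>0\) such that the same
holds for \(|\lambda|<\lambda_*\).
\end{theorem}

\begin{corollary}[Sharp inequality for real \(\ell\)]\label{cor:sharp}
For every real \(\ell\geq1\) and every \(v\in\dot S^1_\ell\),
\[
 E_\ell(v)\geq
 N^2\Bigl(\frac{4\pi^{n+1}\Gamma(\ell)}{\Gamma(N+1)}\Bigr)^{1/(N+1)}
 \Bigl(\int|v|^q\dd\mu_\ell\Bigr)^{2/q}.
\]
Equality holds exactly for the real multiples of the functions
\begin{equation}\label{eq:bubble}
 (4N^2\beta)^{N/2}
 \bigl[(\rho+\beta+|z-z_0|^2)^2+(t-t_0+2\Ima\langle z,z_0\rangle)^2
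 \bigr]^{-N/2},
\end{equation}
where \(\beta>0\) and \((z_0,t_0)\in\Heis^n\). The functions \eqref{eq:bubble}
are the only nonzero nonnegative weak solutions of \(\mathcal G_\ell v=v^p\)
in \(\dot S^1_\ell\). For \(0<\ell<1\) they do not belong to
\(\dot S^1_\ell\).
\end{corollary}

\subsection{Method}

\emph{(i) The radial derivative as a test function.}
In polar coordinates \((r,\omega)\) about any pole, the sum of \(Q_u\) over
the functions \(\omega_j\partial_ru\) is negative unless \(u\) is radial. A
suitable pole makes all these functions orthogonal to \(u^p\). Balancing
coordinate functions in this way goes back to Hersch \cite{Her} and is used by
Frank--Lieb \cite{FL}. Our choice was prompted by Kalaj's variations of
perimeter \cite{Kal}, which multiply a radial field by \(\omega_j\).

\emph{(ii) An effective potential.}
The substitution of Kwong--Li \cite{KL}, also used in \cite{MS}, turns the
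radial equation into \(\ddot y+Gy+y^p=0\). Under \eqref{eq:range}, the function
\(G\) has no local minimum, and the comparison argument of Shioji--Watanabe
\cite{SW1,SW2} applies. For \(\ell<1/2\) and large \(n\), the potential \(-G\)
has two wells, and the ground state jumps from one to the other.

\emph{(iii) A divergence identity.}
Theorem~\ref{thm:classification} rests on a K\"ahler identity modeled on the CR
identity of Jerison--Lee \cite{JL}, from which its sum-of-squares structure is
taken. Here the dimension \(n+\ell\) is replaced by a function determined by
the radial solution, which need not be explicit.

\subsection{Comparison with prior work}

\emph{The Geller family.}
For integer \(\ell\) and \(\lambda=0\), Corollary~\ref{cor:sharp} and the
nondegeneracy and stability statements are \cite[Theorems~1.1, 1.3, 1.4]{Li}.
For integer \(\ell>1\), existence for \(0<\lambda<(\ell-1)^2\) is
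\cite[Theorem~1.6]{Li}. Symmetry, uniqueness, and nondegeneracy of ground
states for small \(\lambda>0\) are \cite[Theorem~1.7]{Li}. On the Heisenberg
group itself, the finite-energy hypothesis of \cite{JL} has been removed in
\cite{Li2,LLM}. Those results bear on \eqref{eq:main} only for integer \(\ell\)
and \(\lambda=0\).

\emph{Isoperimetry.}
Kalaj's preprint \cite{Kal} proves that balls are isoperimetric in \(M\). By
rearrangement this yields radial minimizers for \(S\), so the symmetry of
minimizers should be regarded as implicit in that work.
Theorem~\ref{thm:symmetry} does not use it and also covers solutions that are
not minimizers. Rearrangement does not address
Theorems~\ref{thm:unique}--\ref{thm:classification}.

\emph{Real hyperbolic space.}
The counterparts of Theorem~\ref{thm:unique} are due to Mancini--Sandeep
\cite{MS}, Ganguly--Sandeep \cite{GaS}, and
Bhakta--Ganguly--Karmakar--Mazumdar \cite{BGKM}. By \cite{MS},
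Theorem~\ref{thm:nonunique} has no counterpart there.

\subsection{Scope}

Outside the range of Theorem~\ref{thm:classification}, we do not exclude
nonradial positive solutions of Morse index at least two. For fixed \(n\) we do
not determine the exact set of parameters at which uniqueness fails. The
constants \(c\) and \(\lambda_*\) are not explicit.

\subsection{Organization}

Section~\ref{sec:prelim} contains the compactness and decay estimates.
Sections~\ref{sec:symmetry}--\ref{sec:classification} prove
Theorems~\ref{thm:symmetry}--\ref{thm:classification} in order. Auxiliary
symbols introduced in those sections are local, except that
Section~\ref{sec:nonunique} keeps the notation of Section~\ref{sec:unique}.

\section{The energy space and decay estimates}\label{sec:prelim}

\subsection{Polar coordinates}

Fix a pole \(o\), identify \(M\) with the unit ball of \(\C^m\) centered at
\(o\), and use geodesic polar coordinates \((r,\omega)\),
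\(\omega\in\mathbb S^{2m-1}\). Then \(dV=J\dd r\dd\omega\) and
\begin{gather*}
 \Delta=\partial_r^2+H\partial_r-k_1\mathcal A_1-k_2\mathcal A_2,\\
 J=\sinh^{2m-1}r\cosh r,\quad H=\frac{J'}J,\quad
 k_1=\frac1{\sinh^2r},\quad k_2=\frac1{\sinh^2r\cosh^2r}.
\end{gather*}
Here \(\mathcal A_2=-\Theta^2\), where \(\Theta\) generates
\(\omega\mapsto e^{i\vartheta}\omega\), and
\(\mathcal A_1=-\Delta_{\mathbb S}-\mathcal A_2\). Both operators are
nonnegative. On bispherical harmonics of type \((j,k)\) and degree \(l=j+k\),
\begin{equation}\label{eq:angular}
 k_1\mathcal A_1+k_2\mathcal A_2
 =\frac{l(l+2m-2)}{\sinh^2r}-\frac{(j-k)^2}{\cosh^2r}.
\end{equation}
This equals \(-H'\) for \(l=1\) and is strictly larger for \(l\geq2\).

The function \(\varphi=(\cosh r)^{-\gamma}\) satisfies
\(P\varphi=\gamma^2\varphi/\cosh^2r\). Therefore
\begin{equation}\label{eq:gsr}
 \bb(\varphi h)=\int_M\varphi^2
 \Bigl(|\nabla h|^2+\frac{\gamma^2h^2}{\cosh^2r}\Bigr)\dd V .
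\end{equation}
Let \(\chi_R(r)\) equal one for \(r\leq R\), vanish for \(r\geq2R\), and be
affine in between. Since \(J\varphi^2\) is bounded,
\begin{equation}\label{eq:cutoff}
 \int_M(\chi_R')^2\varphi^2\dd V\leq C/R .
\end{equation}
Truncating \(h\), multiplying by \(\chi_R\), and mollifying, we see that \(\HH\)
consists of all \(\varphi h\) with \(h\in H^1_{\mathrm{loc}}\) for which
\eqref{eq:gsr} is finite. This includes the case \(\mu=0\).

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
\textup{(i)} Every \(L^q\)-normalized minimizing sequence for \(S\) has a
subsequence that converges in \(\HH\) after composition with isometries. The
minimizers are the nonzero multiples of ground states.

\textup{(ii)} Let \(\ell_k\to\ell>0\) and \(\mu_k\to\mu>0\), and let \(u_k\) be
corresponding ground states that are radial about \(o\). Then a subsequence
converges in \(H^1(M)\) to a ground state for \((\ell,\mu)\).
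\end{lemma}

\begin{proof}
Cover \(M\) by unit balls \(B_i\) with bounded overlap, and fix \(s\in(2,q)\).
For \(u=\varphi h\) we have \(|\nabla u|\leq\varphi|\nabla h|+\gamma|u|\), so
\(\|u\|_{L^q(B_i)}\leq C\|\varphi\nabla h\|_{L^2(B_i)}+C\|u\|_{L^s(B_i)}\).
Summing \(s\)-th powers and using \eqref{eq:LY} and \eqref{eq:gsr} gives
\begin{equation}\label{eq:cocompact}
 \|u\|_q^q\leq C\,\bb(u)^{s/2}\sup_i\|u\|_{L^q(B_i)}^{q-s}.
\end{equation}

(i) By \eqref{eq:cocompact} and Rellich's theorem, after isometries and
passage to a subsequence, \(u_k\rightharpoonup u\neq0\). Put
\(\sigma=\|u\|_q^q\). The Brezis--Lieb lemma gives
\[
 S=\bb(u)+\lim\bb(u_k-u)\geq S\sigma^{2/q}+S(1-\sigma)^{2/q}.
\]
Hence \(\sigma=1\) and the convergence is strong. If \(u\) is a minimizer, so is
\(|u|\). A multiple of \(|u|\) then solves \eqref{eq:main} and is strictly
positive by the maximum principle. Thus \(u\) has one sign.

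(ii) The constants \(S_k\) are bounded away from zero, and
\(\limsup S_k\leq S\). Since
\(\bb_k(u_k)=\int u_k^{q_k}=S_k^{N_k+1}\), a subsequence converges weakly in
\(H^1\) to some \(u\). A distant unit ball has many disjoint rotated copies.
Hence radiality and \eqref{eq:cocompact} give convergence in \(L^s\) for every
\(2<s<2m/(m-1)\). It follows that \(u\neq0\), that
\(\bb(u)\leq\lim\bb_k(u_k)=\int u^q\), and that
\[
 S\leq\bb(u)/\|u\|_q^2\leq\|u\|_q^{q-2}=\lim S_k\leq S .
\]
Equality throughout proves the claim.
\end{proof}

\subsection{Decay}

\begin{lemma}[Comparison]\label{lem:comparison}
Given \(A>0\) and \(0<\varepsilon\leq2\), there are \(R,C\) with the following
property. Let \(\phi\in\HH\) be continuous and solve \(P\phi=V\phi+F\), where
\(|V|\leq Ae^{-\varepsilon r}\) and \(|F|\leq Be^{-\varepsilon r}\varphi\).
Then
\[
 |\phi|\leq C\Bigl(B+\max_{r\leq R}|\phi|\Bigr)\varphi .
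\]
If \(F=0\) and \(\phi>0\), then also \(\inf\phi/\varphi>0\).
\end{lemma}

\begin{proof}
Put \(\sigma=\varepsilon/2\) and
\(\varphi_\pm=\varphi\,(1\mp e^{-\sigma r})\in\HH\). Since
\(H-2\gamma\tanh r\to-2\sqrt\mu\),
\[
 \pm(P-V)\varphi_\pm
 =\bigl(\sigma^2+2\sigma\sqrt\mu+o(1)\bigr)e^{-\sigma r}\varphi
 \qquad(r\to\infty).
\]
Choose \(s>2\) so close to \(2\) that \(e^{-\varepsilon r}\in L^{s/(s-2)}\). By
\eqref{eq:LY}, for large \(R\) we have
\(\int_{r>R}|V|g^2\leq\frac12\bb(g)\) for all \(g\in\HH\). Testing with a
positive part now shows that a subsolution of \(P-V\) on \(\{r>R\}\), which
lies in \(\HH\) and is nonpositive on \(\{r=R\}\), is nonpositive on
\(\{r>R\}\). Apply this to
\(\pm\phi-C(B+\max_{r\leq R}|\phi|)\varphi_+\), and to \(c\varphi_--\phi\)
with \(c>0\) small.
\end{proof}

\begin{lemma}[Decay of positive solutions]\label{lem:decay}
Every positive solution is smooth and satisfies \(u\asymp\varphi\) and
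\(|\nabla u|+|\nabla^2u|\leq C\varphi\). If \(2\gamma\geq N\), then
\(h=u/\varphi\) also satisfies
\begin{equation}\label{eq:fine}
 |\Theta h|\leq C,\qquad |\nabla h|\leq Ce^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
The power is subcritical, so local regularity on unit balls shows that \(u\) is
bounded, strictly positive, and smooth. We use a Brezis--Kato truncation. Let
\(h_L=\min(h,L)\) and \(g=uh_L\). Testing with \(uh_L^2\) and using
\eqref{eq:gsr} gives
\[
 \tfrac34\bb(g)\leq\int u^{p-1}g^2
 \leq\int_{r\leq R}u^qh^2+\|u\|_{L^q(r>R)}^{p-1}\|g\|_q^2 .
\]
For large \(R\) the last term is absorbed. Letting \(L\to\infty\) gives
\(u^2/\varphi\in L^q\), and Harnack's inequality gives \(u^2\leq C\varphi\).
Now Lemma~\ref{lem:comparison} applies with \(V=u^{p-1}\) and yields
\(u\asymp\varphi\). Interior estimates bound the derivatives.

Let \(X\) generate a one-parameter group \(\kappa_\delta\) in \(U(m)\).
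Lemma~\ref{lem:comparison}, applied to \(u\circ\kappa_\delta-u\), bounds this
difference by \(C|\delta|\varphi\). Hence
\(\phi=u\circ\kappa_\delta+u\circ\kappa_{-\delta}-2u\) solves
\(P\phi=pu^{p-1}\phi+O(\delta^2\varphi^p)\), and the same lemma gives
\(|\phi|\leq C\delta^2\varphi\). Thus \(Xh\) and \(X^2h\) are bounded.

These fields span the tangent spaces of the sphere, so the angular part of
\(\nabla h\) is \(O(e^{-r})\). Each \(\mathcal A_i\) is a linear combination
of \(\Theta^2\) and the Casimir operator of \(U(m)\), so \(\mathcal A_ih\) is
bounded. If \(2\gamma\geq N\), the equation therefore gives, for \(r\geq1\),
\begin{equation}\label{eq:hr}
 (J\varphi^2h_r)_r
 =J\varphi^2\Bigl(\sum_ik_i\mathcal A_i+\frac{\gamma^2}{\cosh^2r}-u^{p-1}\Bigr)h
 =O(J\varphi^2e^{-r}).
\end{equation}
Along each ray, \(J\varphi^2h_r\) has a limit. The limit is zero because \(h\)
and \(J\varphi^2\) are bounded. Integration from infinity gives
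\(h_r=O(e^{-r})\).
\end{proof}

\section{Radial symmetry at Morse index one}\label{sec:symmetry}

\begin{lemma}[Trace identity]\label{lem:trace}
Let \(u\) be a positive solution and let \(o\) be any pole. Put
\(e_i(r)=\int_{\mathbb S^{2m-1}}u\,\mathcal A_iu\dd\omega\geq0\) and
\[
 b_1=\sinh^{2m-4}r\,\cosh^2r,\qquad b_2=\sinh^{2m-4}r\,(1+\tanh^2r).
\]
Then
\begin{equation}\label{eq:trace}
 \sum_{j=1}^{2m}Q_u(\chi_Ru_r\omega_j)
 =\int_M(\chi_R')^2u_r^2\dd V
 -\sum_{i=1}^2\int_0^\infty(\chi_R^2b_i)'e_i\dd r .
\end{equation}
\end{lemma}

\begin{proof}
The test functions are bounded and compactly supported, and their gradients
are \(O(1/r)\). Hence they lie in \(\HH\). We have \(\sum\omega_j^2=1\), and
\(\sum|\nabla\omega_j|^2=-\sum\omega_j\Delta\omega_j=-H'\) by
\eqref{eq:angular}. With \(g=\chi_Ru_r\), the left side of \eqref{eq:trace} is
therefore \(Q_u(g)-\int H'g^2\dd V\). Differentiating \eqref{eq:main} in \(r\)
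gives
\begin{equation}\label{eq:ur}
 (P-pu^{p-1}-H')u_r=-\sum_ik_i'\mathcal A_iu .
\end{equation}
Multiply by \(\chi_R^2u_r\) and integrate. Since
\(\int u_r\mathcal A_iu\dd\omega=e_i'/2\) and \(-Jk_i'/2=b_i\), we obtain
\[
 Q_u(g)-\int H'g^2\dd V
 =\int(\chi_R')^2u_r^2\dd V+\sum_i\int_0^\infty\chi_R^2b_ie_i'\dd r .
\]
One more integration by parts gives \eqref{eq:trace}. No boundary terms arise
at \(o\), because \(u_r\) and \(u_{rr}\) are bounded and \(e_i=O(r^2)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Existence is Lemma~\ref{lem:compact}(i). For a positive solution,
\(Q_u(u,\phi)=-(p-1)\int u^p\phi\). Hence the Morse index is one exactly when
\(Q_u\geq0\) on \(\{\int u^p\phi=0\}\), or equivalently when
\begin{equation}\label{eq:index}
 Q_u(\phi)\geq-(p-1)\frac{\bigl(\int u^p\phi\bigr)^2}{\int u^q}
 \qquad(\phi\in\HH).
\end{equation}
Ground states have this property by minimality.

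Assume \eqref{eq:index} and consider
\[
 \Psi(x)=\int_Mu(y)^q\log J\bigl(d(x,y)\bigr)\dd V(y).
\]
By Lemma~\ref{lem:decay} and the bound \(H\leq C(1+1/r)\), the function
\(\Psi\) is \(C^1\). It tends to \(+\infty\) at infinity. Take as pole a point
\(o\) where it is minimal. Integration by parts in \(r\) gives
\[
 \int u^pu_r\omega_j\dd V=-\frac1q\int u^qH\omega_j\dd V
 =\frac1q\,\partial_j\Psi(o)=0 .
\]
By \eqref{eq:index}, the left side of \eqref{eq:trace} has nonnegative lower
limit as \(R\to\infty\).

On the right side, the first term is \(O(1/R)\) by \eqref{eq:cutoff} and
Lemma~\ref{lem:decay}. The terms containing \(\chi_R\chi_R'\) are also
\(O(1/R)\). Indeed, \(b_i\leq CJk_i\) for \(r\geq1\), and
\(\sum_i\int Jk_ie_i\dd r\leq\bb(u)\) by \eqref{eq:gsr}. Since \(m\geq2\), both
\(b_i'\) are strictly positive for \(r>0\), and we conclude that
\[
 \sum_i\int_0^\infty b_i'e_i\dd r\leq0 .
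\]
Thus \(e_1+e_2=\int|\nabla_{\mathbb S}u|^2\dd\omega\) vanishes for every
\(r\), and \(u\) is radial.
\end{proof}

\section{Uniqueness, nondegeneracy, and stability}\label{sec:unique}

\subsection{The radial energy}

Put
\[
 a=2m-1,\qquad \theta=\frac1{2N+1}=\frac1{a+2\ell},\qquad x=\sinh^2r,
\]
and let a dot denote \(J^\theta\,d/dr\). If \(u\) is a radial positive solution,
then \(y=J^{(1-\theta)/2}u\) satisfies \(y^q=J^{1+\theta}u^q\) and
\begin{equation}\label{eq:kwong}
 \ddot y+Gy+y^p=0,\qquad
 G=J^{2\theta}\Bigl(m^2-\mu-\frac{1-\theta}2H'-\frac{1-\theta^2}4H^2\Bigr).
\end{equation}
From \(H'=-\frac ax+\frac1{1+x}\) and \(H^2=4m^2+\frac{a^2}x-\frac1{1+x}\) we
get
\begin{gather*}
 G=J^{2\theta}\Bigl(c_0-\frac{c_1}x-\frac{c_2}{1+x}\Bigr),\\
 c_0=m^2\theta^2-\mu,\qquad
 c_1=\frac{a(1-\theta)(a+a\theta-2)}4,\qquad c_2=\frac{(1-\theta)^2}4 .
\end{gather*}
The second alternative in \eqref{eq:range} says that \(c_0\leq0\). The energy
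\[
 \mathcal E=\dot y^2+Gy^2+\frac2qy^q
\]
satisfies \(\mathcal E'=G'y^2\). As \(r\to0\), we have
\(\mathcal E=O(r^{a(1+\theta)-2})\to0\).

\begin{lemma}\label{lem:energy}
Under \eqref{eq:range}, every radial positive solution has \(\mathcal E>0\) on
\((0,\infty)\).
\end{lemma}

\begin{proof}
Let \(\sigma=\tanh^2r\) and \(K=a+2\ell\). Since
\(J^{2\theta}=x^{a\theta}(1+x)^\theta\),
\begin{align*}
 \frac{x^2}{J^{2\theta}}\frac{dG}{dx}
 &=\theta c_0\frac{\sigma(a+\sigma)}{1-\sigma}
 +c_1(1-a\theta)-\theta(c_1+ac_2)\sigma+c_2(1-\theta)\sigma^2\\
 &=\theta c_0\frac{\sigma(a+\sigma)}{1-\sigma}+\frac{K-1}{4K^3}R(\sigma),
\end{align*}
where
\begin{align*}
 R(\sigma)&=2\ell a\bigl((a-2)K+a\bigr)-a(a-1)(K+1)\sigma+(K-1)^2\sigma^2,\\
 R(1)&=(2\ell-1)(a-1)\bigl((a-1)K+a+1\bigr).
\end{align*}

If \(\ell\geq1/2\), then \(2\ell a\geq K-1\), so \(R(0)\geq(K-1)^2\). Thus
\(R(\sigma)/\sigma\) decreases strictly on \((0,1]\) to \(R(1)\geq0\). In this
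case put \(\sigma_0=1\). If \(\ell<1/2\), the convex function \(R\) satisfies
\(R(0)>0>R(1)\). It then has one zero \(\sigma_0\in(0,1)\) and decreases on
\((0,\sigma_0)\). In both cases
\[
 \Phi(\sigma)=\frac{K-1}{4K^3}\cdot\frac{1-\sigma}{a+\sigma}\cdot
 \frac{R(\sigma)}\sigma
\]
decreases strictly from \(+\infty\) to \(0\) on \((0,\sigma_0)\) and is
negative on \((\sigma_0,1)\).

The sign of \(G'\) is that of \(\Phi+\theta c_0\). If \(\ell\geq1/2\) and
\(c_0\geq0\), then \(G'>0\) and the lemma follows. Otherwise \(c_0\leq0\), and
\(G'\) changes sign once, from positive to negative. In that case
\[
 Gy^2=J^{1+\theta}u^2\bigl(c_0+O(e^{-2r})\bigr)\longrightarrow0,
\]
because \(J^{1+\theta}u^2\leq Ce^{2(m\theta-\sqrt\mu)r}\). So \(\mathcal E\)
rises from zero and then decreases strictly to a nonnegative limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\emph{Step 1: Uniqueness.}
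Let \(u_1\neq u_2\) be radial positive solutions. Their values at \(o\) differ,
so we may assume that \(w=u_2/u_1\) has \(w(0)>1\). The function
\(B=Ju_1^2w'=y_1^2\dot w\) satisfies \(B(0)=0\) and \(B'=Ju_1^q(w-w^p)\). Set
\[
 X=w^2\mathcal E_1-\mathcal E_2
 =-B\Bigl(2w\frac{\dot y_1}{y_1}+\dot w\Bigr)+\frac2qy_1^q(w^2-w^q).
\]
Then \(X(0+)=0\) and \(X'=2ww'\mathcal E_1\).

We have \(w'<0\) as long as \(w\geq1\). At a first positive zero of \(w'\) we
would therefore have \(w<1\), and hence \(X>0\). But \(X'<0\) before that
point, by Lemma~\ref{lem:energy}. So \(w'<0\) everywhere, and \(X\) is negative
and decreasing.

On the other hand, \(B(\infty)\) is a multiple of
\(\int(u_1^pu_2-u_1u_2^p)\dd V\), which vanishes by the symmetry of \(\bb\).
Lemma~\ref{lem:decay} then gives \(B=O(Ju_1^q)\) and
\(|\dot y_1/y_1|+|\dot w|=O(J^\theta)\) at infinity. Hence \(X=O(y_1^q)\to0\),
a contradiction.

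By Theorem~\ref{thm:symmetry}, the unique radial solution \(U=U_o\) is a
ground state, and every ground state is some \(U_x\).

\emph{Step 2: The radial kernel.}
Let \(\phi\neq0\) be a radial element of \(\ker Q_U\), with \(\phi(0)>0\). By
Lemma~\ref{lem:comparison}, \(w=\phi/U\) is bounded. Now \(B=JU^2w'\) satisfies
\(B'=-(p-1)JU^qw\). By \eqref{eq:kwong},
\[
 X=-2B\frac{\dot y}y-\frac{2(p-1)}qy^qw
 \qquad\text{satisfies}\qquad X'=2w'\mathcal E,\quad X(0+)=0 .
\]
At a first positive zero of \(w'\) we would have \(w<0\) and \(X>0\). As in
Step~1, it follows that \(X\) is negative and decreasing. But \(B(\infty)\) is
a multiple of \(Q_U(U,\phi)=0\), so again \(X=O(y^q)\to0\). This contradiction
shows that the radial kernel is trivial.

\emph{Step 3: The nonradial kernel.}
The forms \(\bb\) and \(Q_U\) split over a real basis of joint eigenfunctions
\(Y\) of \(\mathcal A_1\) and \(\mathcal A_2\). Let \(g(r)Y\neq0\) lie in the
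kernel. If \(Y\) has degree at least two, \eqref{eq:angular} gives
\(g\omega_1\in\HH\) and \(Q_U(g\omega_1)<0\), contrary to \eqref{eq:index}. If
\(Y\) has degree one, then by \eqref{eq:ur} the functions \(g\) and \(U'\)
solve the same ordinary differential equation. Its indicial roots at \(0\) are
\(1\) and \(1-2m\), so \(g\) is a multiple of \(U'\).

Conversely, \eqref{eq:trace} shows that \(\bb(\chi_RU'\omega_j)\) stays bounded
as \(R\to\infty\). Hence \(U'\omega_j\in\HH\), and these \(2m\) functions span
the kernel.

\emph{Step 4: Stability.}
We follow Bianchi--Egnell \cite{BE}. Suppose that the ratio of the deficit to
the infimum in \eqref{eq:stability} tends to zero along a sequence \(u_k\).
The infimum is at most \(\bb(u_k)\), so after normalization \(u_k\) is
minimizing. By Lemma~\ref{lem:compact}, its distance to the cone \(\{AU_x\}\)
tends to zero.

The function \(x\mapsto\bb(u_k,U_x)=\int u_kU_x^p\) is \(C^1\) and vanishes at
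infinity, so the distance is attained. Its partial derivatives at \(o\) are
\(-\bb(u_k,U'\omega_j)\). After an isometry and multiplication by a constant,
we may thus write \(u_k=U+g_k\). Here \(\bb(g_k)\to0\) is the infimum in
\eqref{eq:stability}, and \(g_k\) is \(\bb\)-orthogonal to \(U\) and to
\(\ker Q_U\).

The form \(\int U^{p-1}g^2\) is compact on \(\HH\), since
\(U^{p-1}\in L^{q/(q-2)}\). Also \(Q_U\geq0\) on the orthogonal complement of
\(U\). Hence \(Q_U(g_k)\geq c'\bb(g_k)\) for some \(c'>0\). Taylor's formula and
\(S=\|U\|_q^{q-2}\) give
\[
 \bb(u_k)-S\|u_k\|_q^2=Q_U(g_k)+o(\bb(g_k)),
\]
a contradiction. \qed

\section{Two ground states below the threshold}\label{sec:nonunique}

Fix \(0<\mu<1/4\) and put \(\nu=\frac14-\mu\). Let
\[
 \ell=\tfrac12-\delta,\qquad 0\leq\delta\leq\delta_m=(\log m)^{-1/2}.
\]
All limits in this section are taken as \(m\to\infty\), uniformly in
\(\delta\). Constants depend only on \(\mu\), and ground states are centered at
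\(o\).

\subsection{Rescaling}

Set
\[
 \kappa=2m\theta=\frac m{m-\delta},\qquad \Lambda=c_1m^{\kappa-2},\qquad
 \tau=\sqrt m\int_r^\infty J^{-\theta},\qquad y=(m\Lambda)^{N/2}Y(\tau).
\]
Then \(m^{\kappa-1}\to1\), \(\Lambda/(N+1)\to1\), and
\(c_0=\kappa^2/4-\mu\to\nu\). From now on a prime denotes \(d/d\tau\). Equation
\eqref{eq:kwong} becomes
\begin{equation}\label{eq:Y}
 Y''+WY+\Lambda(Y^p-Y)=0,\qquad W=G/m+\Lambda .
\end{equation}
The energy \(\mathcal E\) is a positive multiple of
\[
 e=Y'^2+WY^2+\Lambda\Bigl(\frac2qY^q-Y^2\Bigr),\qquad e'=W'Y^2 .
\]
Since \(Y^{2/N}\geq1+\frac2N\log Y\),
\begin{equation}\label{eq:elower}
 e\geq\frac\Lambda{N+1}Y^2(2\log Y-1)\qquad\text{wherever }W\geq0 .
\end{equation}

\begin{lemma}[The rescaled potential]\label{lem:W}
\textup{(i)} \(W\to\nu\tau^{-2}\) in \(C^1_{\mathrm{loc}}(0,\infty)\).

\textup{(ii)} For large \(m\), \(W\leq\frac{1-\mu}{4\tau^2}+1\) on \((0,1]\).

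\textup{(iii)} For \(\delta=\delta_m\) there are intervals \(I_m\) of length
one with \(\min_{I_m}W\to\infty\).
\end{lemma}

\begin{proof}
Put \(X=x/m\). Since \(J^{2\theta}=x^\kappa(1+1/x)^\theta\),
\begin{align*}
 \tau&=\frac{m^{(1-\kappa)/2}}2\int_X^\infty\xi^{-1-\kappa/2}
 \Bigl(1+\frac1{m\xi}\Bigr)^{-(1+\theta)/2}\dd\xi,\\
 W&=\frac{J^{2\theta}}m\Bigl(c_0-\frac{c_2}{1+x}\Bigr)
 +\Lambda\Bigl(1-X^{\kappa-1}\Bigl(1+\frac1x\Bigr)^\theta\Bigr).
\end{align*}
In \(C^1_{\mathrm{loc}}\) with respect to \(X\), we have \(\tau\to X^{-1/2}\),
the first term of \(W\) tends to \(\nu X\), and the second is
\(O(\delta+1/m)\). This proves (i).

Since \(H\geq2m\), we have \(\kappa\tau\leq\sqrt m\,J^{-\theta}\). The first
term of \(W\) is therefore at most
\(c_0/(\kappa\tau)^2\leq(1-\mu)/(4\tau^2)\). For \(\tau\leq1\) we have
\(X\geq1/2\), so the second is at most \(\Lambda(1-2^{1-\kappa})=O(\delta)\).
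This proves (ii).

The range \(m^{-1/2}\leq X\leq4m^{-1/2}\) is a \(\tau\)-interval of length
\((\frac12+o(1))m^{1/4}\). On it the first term of \(W\) is positive. For
\(\delta=\delta_m\), the second is \((\frac12+o(1))\delta_m\log m\). This proves
(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonunique}}

We distinguish ground states by their local mass
\[
 \eta=\int_0^1Y^q\dd\tau .
\]

\emph{Step 1: The total mass.}
Under the substitutions above, the quotient defining \(S\) becomes, on radial
functions, a constant multiple of
\(\int(g'^2+(\Lambda-W)g^2)\dd\tau/\|g\|_{L^q(d\tau)}^2\). At a ground state
the latter equals \(\Lambda(\int Y^q\dd\tau)^{1/(N+1)}\). Test with the first
Dirichlet eigenfunction \(g\) of an interval \(I\) of length one. Since
\(\|g\|_q\geq\|g\|_2\), we obtain
\[
 \int Y^q\dd\tau\leq
 \exp\Bigl(\frac{N+1}\Lambda\bigl(\pi^2-\min_IW\bigr)\Bigr).
\]
By Lemma~\ref{lem:W}, for large \(m\) every ground state satisfies
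\begin{equation}\label{eq:mass}
 \int Y^q\dd\tau\leq e^{10},\qquad\text{and}\qquad
 \int Y^q\dd\tau\to0\quad\text{if }\delta=\delta_m .
\end{equation}

\emph{Step 2: Small local mass forces negative energy.}
We claim that there is \(\eta_0\in(0,1)\) such that, for large \(m\), every
ground state with \(\eta\leq\eta_0\) has
\begin{equation}\label{eq:negative}
 e(1)\leq-\nu\eta/6 .
\end{equation}
Let \(A\) be a large constant, to be fixed below. Put
\(\varepsilon=\exp(-A-2)\) and \(\eta_0=\mu\varepsilon/4\). By concavity,
\[
 Y^{p-1}=(Y^q)^{1/(N+1)}
 \leq\varepsilon^{1/(N+1)}+\frac{Y^q}{(N+1)\varepsilon}.
\]
Hence \(\Lambda(Y^{p-1}-1)\leq-A-1+2Y^q/\varepsilon\) for large \(m\).

Let \(\chi\) be Lipschitz, equal to one near \(0\), and zero for \(\tau\geq1\).
For each fixed \(m\), Lemma~\ref{lem:decay} gives
\(Y+\tau|Y'|=O(\tau^{1/2+\sqrt\mu/\kappa})\) as \(\tau\to0\). Thus
\(g=\chi Y\in H^1_0(0,1)\), and we may multiply \eqref{eq:Y} by \(\chi^2Y\) to
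get
\[
 \int g'^2=\int Wg^2+\Lambda\int(Y^{p-1}-1)g^2+\int\chi'^2Y^2 .
\]
By Lemma~\ref{lem:W}(ii) and Hardy's inequality,
\(\int Wg^2\leq(1-\mu)\int g'^2+\int g^2\). Also
\(\int Y^qg^2\leq\eta\|g\|_\infty^2\leq\eta_0\int g'^2\). Therefore
\[
 \frac\mu2\int g'^2+A\int g^2\leq\int\chi'^2Y^2 .
\]

Put \(\beta=\int_0^1Y^2\leq\eta^{2/q}\leq1\). Apply the last inequality with
\(\chi\) decreasing linearly on \([\frac12,1]\), and then with \(\chi\)
decreasing linearly on \([\frac14,\frac12]\). This gives
\[
 \int_0^{1/2}Y^2\leq\frac{4\beta}A,\qquad
 \sup_{(0,1/4]}Y^2\leq\int_0^{1/4}Y'^2\leq\frac{128\beta}{\mu A}.
\]
For large \(A\) we thus have \(Y\leq1\) on \((0,\frac14]\). Moreover,
\(e(\tau_0)\leq C\beta/A\) at some \(\tau_0\in[\frac18,\frac14]\), with \(C\)
independent of \(A\). By Lemma~\ref{lem:W}(i), \(W>0\) and \(W'\leq-\nu\) on
\([\frac18,1]\). Fixing \(A\) large enough, we obtain \(e\leq1\) on
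\([\tau_0,1]\) and
\[
 e(1)\leq\frac{C\beta}A-\nu\Bigl(1-\frac4A\Bigr)\beta\leq-\frac{\nu\beta}2 .
\]
By \eqref{eq:elower}, \(Y\leq3\) on \([\tau_0,1]\). Hence \(\eta\leq3\beta\),
and \eqref{eq:negative} follows.

\emph{Step 3: The value \(\eta_0\) is omitted.}
Suppose that a ground state has \(\eta=\eta_0\). For any fixed \(L\) and large
\(m\), we have \(W>0>W'\) on \([1,L]\), so \(e\leq-\nu\eta_0/6\) there. By
\eqref{eq:elower}, \(Y\geq c\) on \([1,L]\), where \(c\in(0,1)\) is independent
of \(L\) and \(m\). If \(L\) is chosen with \((L-1)c^3>e^{10}\), this
contradicts \eqref{eq:mass}. So for large \(m\) no ground state has
\(\eta=\eta_0\).

\emph{Step 4: Conclusion.}
Fix a large \(m\). Let \(F_+\) be the set of \(\delta\in[0,\delta_m]\) for
which some ground state has \(\eta\geq\eta_0\), and define \(F_-\) in the same
way with \(\eta\leq\eta_0\). These sets cover \([0,\delta_m]\). They are closed
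by Lemma~\ref{lem:compact}(ii), because \(\eta\) is a multiple of
\(\int_{r>r_1}u^q\dd V\), with the factor and \(r_1\) continuous in \(\delta\).

Lemma~\ref{lem:energy} and \eqref{eq:negative} give \(0\notin F_-\), while
\eqref{eq:mass} gives \(\delta_m\notin F_+\). By connectedness, some
\(\delta\in(0,\delta_m)\) lies in both sets. By Step~3, it carries two distinct
ground states centered at \(o\).

If they were congruent, one of them would be radial about two distinct points.
It would then be invariant under the product of the two geodesic symmetries,
which is a nontrivial transvection. This is incompatible with its decay. \qed

\section{A divergence identity and classification}\label{sec:classification}

We use covariant derivatives in a local unitary frame and sum over repeated
indices. The normalization is \(f_{a\bar a}=\frac14\Delta f\) and
\(|\partial f|^2=f_af_{\bar a}=\frac14|\nabla f|^2\) for real \(f\). For
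\((1,0)\)-forms we write \(X\cdot\bar Y=X_a\overline{Y_a}\) and
\(\dv X=X_{a,\bar a}\). The Ricci identities of \(M\) are
\begin{equation}\label{eq:ricci}
 f_{a\bar bb}=(f_{b\bar b})_a,\qquad
 f_{ab\bar b}=(f_{b\bar b})_a-(m+1)f_a .
\end{equation}
The K\"ahler potential \(s=\log\cosh^2r\) satisfies
\begin{equation}\label{eq:potential}
 s_{a\bar b}=\delta_{ab},\qquad s_{ab}=-s_as_b,\qquad
 |\partial s|^2=1-e^{-s}.
\end{equation}

\subsection{The radial profile}

Let \(\ell\geq1\), and write the ground state as \(U_o=\mathsf U(s)\). Then
\begin{equation}\label{eq:profile}
 (1-e^{-s})\mathsf U''+m\mathsf U'
 +\tfrac14\bigl((m^2-\mu)\mathsf U+\mathsf U^p\bigr)=0 .
\end{equation}
Multiplication by \(e^s(e^s-1)^{m-1}\) turns this into a Volterra equation on
either side of \(s=0\). Hence \(\mathsf U\) continues smoothly to negative
\(s\), and it depends continuously on \(\mathsf U(0)\) and \(\mu\). On a
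half-line where \(\mathsf U'<0\), define
\[
 \alpha=-\frac{\mathsf U''}{\mathsf U'},\qquad
 w(s)=e^s\int_s^\infty e^{-\sigma}\mathsf U'(\sigma)^2\dd\sigma,\qquad
 \nu=-\frac{w'}w,\qquad \varepsilon=\nu-2\alpha .
\]
Since \(\nu+1=\mathsf U'^2/w\),
\begin{equation}\label{eq:nu}
 \nu'=(\nu+1)\varepsilon .
\end{equation}

If \(\lambda=0\), then \(\gamma=N\), and \(N^N\varphi\in\HH\) solves
\eqref{eq:main}. By Theorem~\ref{thm:unique},
\begin{equation}\label{eq:explicit}
 \mathsf U=N^Ne^{-Ns/2},\qquad \nu=2\alpha=N,\qquad \varepsilon=0
 \qquad\text{on }\R .
\end{equation}

\begin{lemma}[Small coupling]\label{lem:small}
Let \(\ell>1\). There is \(T>0\) such that, for small \(|\lambda|\), the profile
exists and has \(\mathsf U'<0\) on \([-T,\infty)\), and every positive solution
satisfies \(u<\mathsf U(-T)\). On this interval,
\(\mathsf U'/\mathsf U=-\gamma/2+O(e^{-3s/4})\) and \(w\asymp e^{-\gamma s}\).
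Moreover,
\[
 \sup_{s\geq-T}\bigl(|2\alpha-N|+e^{s/2}|\varepsilon|\bigr)\longrightarrow0
 \qquad(\lambda\to0).
\]
\end{lemma}

\begin{proof}
Positive solutions attain their maxima, and these maxima are uniformly
bounded. Otherwise, rescaling at maximum points would produce a positive
solution of \(-\Delta v=v^p\) on \(\R^{2m}\). No such solution exists for
\(1<p<\frac{m+1}{m-1}\), by Gidas--Spruck \cite{GS}. Choose \(T\) so that
\(N^Ne^{NT/2}\) exceeds this bound.

By Lemma~\ref{lem:compact}(ii) and uniqueness, \(U_o\to N^Ne^{-Ns/2}\) in
\(H^1\) as \(\lambda\to0\), and hence locally uniformly. By continuous
dependence, \(\mathsf U\) converges in \(C^2_{\mathrm{loc}}[-T,\infty)\).

The convergence also makes the constants in the proof of
Lemma~\ref{lem:decay} uniform, so \(h=U_o/\varphi\asymp1\) uniformly. For small
\(|\lambda|\), the right side of \eqref{eq:hr} is \(O(J\varphi^2e^{-3r/2})\).
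Thus \(h_r\) and \(h_{rr}\) are \(O(e^{-3r/2})\). For large \(s\) this gives,
uniformly in \(\lambda\),
\[
 \mathsf U'=-c\,e^{-\gamma s/2}\bigl(1+O(e^{-3s/4})\bigr),\qquad
 \Bigl|\frac{2\mathsf U'}{\mathsf U}+\gamma\Bigr|
 +|2\alpha-\gamma|+|\nu-\gamma|=O(e^{-3s/4}),
\]
with \(c\asymp1\). Together with the local convergence and \(\gamma\to N\), this
proves the lemma.
\end{proof}

\subsection{The identity}

Let \(u\) be a positive solution, with \(\lambda=0\) or \(\lambda\) as in
Lemma~\ref{lem:small}. Define \(f:M\to\R\) by \(u=\mathsf U(f)\). From now on
\(\alpha,w,\nu,\varepsilon\) are evaluated at \(f\). Subtracting
\eqref{eq:profile} from the equation for \(u\) gives
\begin{equation}\label{eq:f}
 f_{a\bar a}-m=\alpha\psi,\qquad \psi:=|\partial f|^2-1+e^{-f}.
\end{equation}
Our aim is to show that \(f\) satisfies \eqref{eq:potential}. Define
\begin{gather*}
 D_{ab}=f_{ab}+f_af_b,\qquad
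 E_{a\bar b}=f_{a\bar b}-\Bigl(1+\frac\psi2\Bigr)\delta_{ab},\qquad
 \vartheta=\partial s-\partial f,\qquad j=\varepsilon\psi,\\
 x_a=D_{ab}f_{\bar b},\quad y_a=E_{a\bar b}f_b,\quad
 \xi_a=D_{ab}\overline{\vartheta_b},\quad \eta_a=E_{a\bar b}\vartheta_b,\quad
 \zeta=\partial\psi-2y,\\
 \Sigma=1-\partial f\cdot\overline{\partial s}+\frac\psi2,\qquad
 \Pi=|D|^2+|E|^2+\Bigl(\frac{2\alpha-m}4+\varepsilon\alpha\Bigr)\psi^2 .
\end{gather*}
By \eqref{eq:potential} and the definition of \(\psi\),
\begin{equation}\label{eq:basic}
 2\Rea\Sigma=|\vartheta|^2+e^{-s}+e^{-f},\qquad
 \partial\psi=x+y-\frac\psi2\partial f .
\end{equation}

\begin{proposition}\label{prop:identity}
Put \(Z=\zeta-j\partial f\), \(A=\xi+\frac32Z\),
\(B=\eta+j\vartheta-\frac32Z\), and \(\mathcal W=e^{s+f}w\). Then
\begin{equation}\label{eq:identity}
 -\Rea\dv\bigl(\mathcal W(\bar\Sigma A+\Sigma B)\bigr)=\mathcal W\mathcal Q,
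\end{equation}
where
\[
 \mathcal Q=\Pi\Rea\Sigma
 +\Rea\Bigl(A\cdot\overline{(\xi+\tfrac12\zeta)}
 +B\cdot\overline{(\eta-\tfrac12\zeta)}\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:basic},
\begin{equation}\label{eq:xy}
 y=\tfrac12(\partial\psi-\zeta),\qquad
 x-\tfrac12\psi\,\partial f=\tfrac12(\partial\psi+\zeta).
\end{equation}
Differentiating \(\Sigma\) and \(\bar\Sigma\), and using \eqref{eq:potential}
and \eqref{eq:xy}, gives
\[
 \partial\Sigma=-\Sigma\,\partial f-(\xi+\tfrac12\zeta),\qquad
 \partial\bar\Sigma=-\bar\Sigma\,\partial s-(\eta-\tfrac12\zeta).
\]
Introduce the weighted divergences
\[
 \mathcal D_2X=\dv X+(1-\nu)X\cdot\overline{\partial f},\qquad
 \mathcal D_1X=\mathcal D_2X+X\cdot\bar\vartheta .
\]
Since \(\partial\log\mathcal W=\partial s+(1-\nu)\partial f\), the product rule
gives
\[
 \frac{\dv\bigl(\mathcal W(\bar\Sigma A+\Sigma B)\bigr)}{\mathcal W}
 =\bar\Sigma\,\mathcal D_1A+\Sigma\,\mathcal D_2B
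 -A\cdot\overline{(\xi+\tfrac12\zeta)}-B\cdot\overline{(\eta-\tfrac12\zeta)} .
\]
It therefore suffices to prove
\begin{equation}\label{eq:key}
 \mathcal D_1A+\overline{\mathcal D_2B}=-\Pi .
\end{equation}

We have \(2\alpha\psi=\nu\psi-j\). By \eqref{eq:nu},
\[
 \partial(\alpha\psi)=\frac\nu2\partial\psi+k,\qquad
 k:=\frac12\bigl((\nu+1)j\,\partial f-\partial j\bigr).
\]
From \eqref{eq:ricci} and \eqref{eq:f},
\[
 D_{ab,\bar b}=(\alpha\psi)_a+y_a+(\alpha+\tfrac12)\psi f_a,\qquad
 E_{a\bar b,b}=(\alpha\psi)_a-\tfrac12\psi_a .
\]
With \eqref{eq:xy}, these become
\[
 D_{ab,\bar b}-(\nu+1)x_a=-\frac{\nu+2}2\zeta_a+k_a-\frac j2f_a,\qquad
 E_{a\bar b,b}-(\nu-1)y_a=\frac{\nu-1}2\zeta_a+k_a .
\]
We also have \(E_{a\bar a}=(\alpha-\frac m2)\psi\) and
\[
 \vartheta_{a,b}=f_af_b-s_as_b-D_{ab},\qquad
 \vartheta_{a,\bar b}=-E_{a\bar b}-\tfrac12\psi\delta_{ab}.
\]
Consequently,
\begin{align*}
 \mathcal D_1\xi&=-|D|^2
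 +\Bigl(-\frac{\nu+2}2\zeta+k-\frac j2\partial f\Bigr)\cdot\bar\vartheta,\\
 \overline{\mathcal D_2\eta}&=-|E|^2-\frac{2\alpha-m}4\psi^2
 +\Bigl(\frac{\nu-1}2\zeta+k\Bigr)\cdot\bar\vartheta,\\
 \overline{\mathcal D_2(j\vartheta)}&=-\varepsilon\alpha\psi^2
 +\bigl(\partial j+(1-\nu)j\,\partial f\bigr)\cdot\bar\vartheta .
\end{align*}
The sum of these three lines is \(-\Pi-\frac32Z\cdot\bar\vartheta\). The
remaining part of \eqref{eq:key} is
\[
 \tfrac32\bigl(\mathcal D_1Z-\overline{\mathcal D_2Z}\bigr)
 =\tfrac32Z\cdot\bar\vartheta+3i\Ima\mathcal D_2Z .
\]
So we need only show that \(\mathcal D_2Z\) is real. Put
\(\beta=\partial\psi\cdot\overline{\partial f}\). Modulo real terms,
\[
 \mathcal D_2(\partial\psi)\equiv(1-\nu)\beta,\qquad
 \mathcal D_2y\equiv(\alpha-\tfrac12)\bar\beta,\qquad
 \mathcal D_2(j\,\partial f)\equiv\varepsilon\bar\beta .
\]
Hence \(\mathcal D_2Z\equiv(1-\nu)(\beta+\bar\beta)\), which is real.
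\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
\emph{Step 1: Positivity.}
For \(\lambda=0\), formula \eqref{eq:explicit} shows that \(\mathcal Q\) equals
\[
 \mathcal Q_0:=\Bigl(|D|^2+|E|^2+\frac{\ell-1}4\psi^2\Bigr)\Rea\Sigma
 +|\xi|^2+|\eta|^2+2\Rea\bigl((\xi-\eta)\cdot\bar\zeta\bigr)+\frac32|\zeta|^2 .
\]
We have \(|\vartheta|^2(|D|^2+|E|^2)\geq|\xi|^2+|\eta|^2\). For any \(\lambda\),
\eqref{eq:basic} therefore gives
\begin{equation}\label{eq:squares}
\begin{aligned}
 \mathcal Q_0\geq{}&\frac{e^{-s}}2\bigl(|D|^2+|E|^2\bigr)
 +\frac{\ell-1}4\psi^2\Rea\Sigma\\
 &+\frac32\Bigl|\xi+\frac23\zeta\Bigr|^2
 +\frac32\Bigl|\eta-\frac23\zeta\Bigr|^2+\frac16|\zeta|^2 .
\end{aligned}
\end{equation}

Now let \(\ell>1\) and \(\lambda\to0\). Then
\begin{align*}
 \mathcal Q-\mathcal Q_0={}&
 \Bigl(\frac{2\alpha-N}4+\varepsilon\alpha\Bigr)\psi^2\Rea\Sigma\\
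 &+j\Rea\Bigl(\vartheta\cdot\overline{(\eta-\tfrac12\zeta)}
 -\tfrac32\partial f\cdot\overline{(\xi-\eta+\zeta)}\Bigr).
\end{align*}
Since \(|\partial f|\leq1+|\vartheta|\), Lemma~\ref{lem:small} and
\eqref{eq:basic} give
\[
 j^2\bigl(|\vartheta|^2+|\partial f|^2\bigr)
 \leq o(1)\,\psi^2\bigl(e^{-f}+|\vartheta|^2\bigr)
 \leq o(1)\,\psi^2\Rea\Sigma ,
\]
where \(o(1)\) is independent of \(u\) and of the point. By
\eqref{eq:squares}, in both cases of the theorem,
\begin{equation}\label{eq:coercive}
 \mathcal Q\geq\tfrac12\mathcal Q_0,\qquad |A|^2+|B|^2\leq C\mathcal Q_0 .
\end{equation}

\emph{Step 2: Behavior at infinity.}
By Lemma~\ref{lem:decay}, \(f-s\) is bounded, so
\(\mathcal W\asymp e^{4r}\varphi^2\). Differentiate
\(\log\mathsf U(f)=-\gamma s/2+\log h\), and use \eqref{eq:fine} and
\(\mathsf U'/\mathsf U=-\gamma/2+O(e^{-3f/4})\). This gives
\(|\vartheta|=O(e^{-r})\) and \(\Theta f=O(1)\).

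In the ball model, the \((1,0)\)-gradient of \(e^s\) is the holomorphic Euler
field. Hence \(|\Ima\Sigma|=\frac12e^{-s}|\Theta f|\). Together with
\eqref{eq:basic}, this gives \(|\Sigma|=O(e^{-2r})\), and so
\(\mathcal W|\Sigma|^2\leq C\varphi^2\).

Multiply \eqref{eq:identity} by \(\chi_R^2\) and integrate by parts. By
\eqref{eq:coercive}, the Cauchy--Schwarz inequality, and \eqref{eq:cutoff},
\[
 \int\chi_R^2\mathcal W\mathcal Q_0\dd V
 \leq C\int(\chi_R')^2\mathcal W|\Sigma|^2\dd V\leq\frac CR .
\]
Thus \(\mathcal Q_0=0\) on \(M\).

\emph{Step 3: Identification of \(f\).}
By \eqref{eq:squares}, \(D=0\), \(E=0\), and \(\zeta=0\). Then \eqref{eq:xy}
gives \(\partial\psi=0\) and \(\psi\,\partial f=0\). Since \(f\) is not
constant, \(\psi=0\). So \(f\) satisfies all three equations
\eqref{eq:potential}.

Let \(o'\) be a minimum point of \(f\). There \(\partial f=0\), and hence
\(f=0\). The first two equations in \eqref{eq:potential} form an ordinary
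differential equation for \(\partial f\) along each geodesic from \(o'\). It
follows that \(f=\log\cosh^2d(o',\cdot)\), that is, \(u=U_{o'}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let \(\lambda=0\) and \(\ell\geq1\). By \eqref{eq:explicit}, the ground state is
\(U=N^N(\cosh r)^{-N}\). With \(x=\sinh^2r\),
\[
 S^{N+1}=\int_MU^q\dd V
 =\frac{N^{2N+2}\pi^m}{\Gamma(m)}\int_0^\infty\frac{x^{m-1}\dd x}{(1+x)^{N+1}}
 =\frac{N^{2N+2}\pi^m\Gamma(\ell)}{\Gamma(N+1)} .
\]
By \eqref{eq:cayley}, the sharp constant for \(E_\ell\) is \(4^{1/(N+1)}S\),
which is the stated value.

The bracket in \eqref{eq:bubble} equals \(4\beta\rho\cosh^2d\), where \(d\) is
the distance from \((z,t,\rho)\) to \((z_0,t_0,\beta)\). Thus the functions
\eqref{eq:bubble} are exactly \(\rho^{-N/2}\) times the ground states. The
equality cases follow from Lemma~\ref{lem:compact}(i), and the classification
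from Theorem~\ref{thm:classification}.

If \(0<\ell<1\), then \(N^N(\cosh r)^{-N}\) still solves \eqref{eq:main}
pointwise, but \(N<\gamma\). By Lemma~\ref{lem:decay}, it does not belong to
\(\HH\).
\end{proof}

\end{document}
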